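\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Kd}{K^{\mathrm{def}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\co}{\colon\thinspace}
\newcommand{\tG}{\widetilde{\Gamma}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\id}{id}

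\begin{document}

\begin{abstract}
We show that the deformation K-theory of a torsion-free virtually compact special group becomes the topological K-theory of its classifying space once the Bott element is inverted. For the fundamental group of a closed flat manifold of dimension~$k$, we deduce that the two theories agree in all degrees $\geq k-1$.
\end{abstract}

\title{Flat bundles and Carlsson's deformation K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

For a finitely generated group $\Gamma$, the direct sum of unitary representations makes
\[
\bigsqcup_{n\geq 0}\Hom(\Gamma,U(n))_{hU(n)}
\]
an $E_\infty$--space. The associated connective spectrum $\Kd(\Gamma)$ is Carlsson's deformation K-theory \cite{Car11,Law06}. It is a commutative algebra over $ku=\Kd(1)$, so the Bott element $\beta\in\pi_2(ku)$ acts on its homotopy groups. A family of representations parametrized by $S^i$ determines a vector bundle on $S^i\times B\Gamma$, and this gives the topological Atiyah--Segal map \cite{BR15,Ram16}
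\[
\alpha_i\co \pi_i\Kd(\Gamma)\to KU^{-i}(B\Gamma),\qquad i\geq 0 .
\]
The basic problem about this map, an analogue of the Quillen--Lichtenbaum conjecture, is to decide for which groups it is an isomorphism in high degrees. This is known for free groups, aspherical surface groups and their finite products, by work of Lawson and Ramras \cite{Law06,Ram08,Ram11,Ram16}, and there is an excision theorem for free products \cite{Ram07}. It fails for the Heisenberg group \cite{Ram16}. For crystallographic groups, Ramras \cite{Ram14} proved that $\pi_*\Kd(\Gamma)$ is $2$--periodic in high degrees, and Ramras, Willett and Yu \cite{RWY13} showed that flat families detect the rational homology. To our knowledge it has remained open whether the periodic groups are the K-theory of the corresponding flat manifold. Recent work of Willett \cite{Wil26} and Bunke \cite{Bun26} studies the analogous comparison for approximate representations.

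In this article we answer the question for flat manifolds, by identifying periodic deformation K-theory for a much larger class of groups. A subgroup of $\Gamma$ is a \emph{virtual retract} if it is a retract of some finite index subgroup of $\Gamma$ containing it. The \emph{right-angled Artin group} $A_X$ of a finite graph $X$ is generated by the vertices of $X$, subject to the relations that adjacent vertices commute. Let $\cA$ be the class of groups having a finite index subgroup isomorphic to a virtual retract of some $A_X$. By Haglund and Wise \cite{HW08}, $\cA$ contains all virtually compact special groups. Examples are crystallographic groups, limit groups and the fundamental groups of finite volume hyperbolic $3$--manifolds \cite{Ago13,Wis21}. Our main result is:

\begin{Theorem}\label{thm:main}
Let $\Gamma$ be a torsion-free group in $\cA$. There is an integer $N$ such that $\beta^N$ annihilates the kernel and the cokernel of $\alpha_i$ for all $i\geq 0$. In particular, $\alpha_i$ is surjective for $i\geq 2N$, and
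\[
\pi_*\Kd(\Gamma)[\beta^{-1}]\cong KU^{-*}(B\Gamma).
\]
\end{Theorem}

The proof starts from the observation that Gritschacher and Hausmann \cite{GH19}, following Segal \cite{Seg77} and Harris \cite{Har80}, used to describe spaces of commuting matrices. By the spectral theorem, commuting unitary matrices are the same as a configuration of eigenvalues labeled by orthogonal subspaces, and such configurations form a homology theory. We apply this to a single matrix commuting with a representation, so that the labels are themselves representations. The outcome is a Gysin sequence in deformation K-theory, which lets us pass from a group to its finite extensions. The second ingredient is a Mayer--Vietoris theorem for splittings along virtual retracts, valid up to one power of $\beta$. It is proved by bending a representation along a marked subspace.

\begin{Remark}
Theorem \ref{thm:main} is modeled on Thomason's comparison of Bott-inverted algebraic K-theory with \'etale K-theory \cite{Tho85}. It leaves open whether the kernel of $\alpha_i$ vanishes for large $i$, for every torsion-free group in $\cA$. We prove this only for flat manifolds and for right-angled Artin groups.
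\end{Remark}

For flat manifolds, combining Theorem \ref{thm:main} with Ramras' periodicity theorem gives:

\begin{Theorem}\label{thm:flat}
Let $M$ be a closed connected flat manifold of dimension $k$, and let $\Gamma=\pi_1(M)$. Then $\alpha_i\co\pi_i\Kd(\Gamma)\to KU^{-i}(M)$ is bijective for $i\geq k-1$ and injective for $i=k-2$.
\end{Theorem}

This range is optimal when $M$ is orientable. For products of surface groups the range is governed by the top degree of the rational cohomology, and not by the dimension \cite{Ram11}. We show in Section \ref{sec:flat} that this sharper pattern fails for flat manifolds. In Section \ref{sec:raag} we compute $\Kd(A_X)$ completely. Finally, in Section \ref{sec:fail} we prove a converse: a torsion-free virtually polycyclic group satisfies the conclusion of Theorem \ref{thm:main} only if it is virtually abelian.

\section{Proofs of the main results}\label{sec:main}

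This section contains the proofs of Theorems \ref{thm:main} and \ref{thm:flat}. Limits and colimits of spaces and spectra are meant in the homotopical sense, and $Z^Y$ is the spectrum of unbased maps from a space $Y$ to a spectrum $Z$.

We first fix a model for deformation K-theory which is convenient for constructions with families. All groupoids below are equivalent to finite disjoint unions of finitely generated groups. For a groupoid $\cG$ and a compact Hausdorff space $S$, let $\Rep_\cG(S)$ be the groupoid of functors from $\cG$ to Hermitian vector bundles over $S$ and isometries. It is symmetric monoidal under direct sum. For any presheaf $\cX$ of symmetric monoidal groupoids on compact Hausdorff spaces, the realization $|\cX|$ of $[q]\mapsto\cX(\Delta^q)$ is an $E_\infty$--space, and we write $K\cX$ for the associated connective spectrum \cite{Seg74}. Bundles over a simplex are trivial, so
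\[
|\Rep_\Gamma|\simeq\bigsqcup_{n\geq0}\Hom(\Gamma,U(n))_{hU(n)} ,
\]
and we may define $\Kd(\cG)=K\Rep_\cG$. We use the following formal properties.
\begin{itemize}
\item Additive (that is, symmetric monoidal) functors which are natural in $S$ induce maps of spectra, compatibly with natural isomorphisms. Moreover, $K$ preserves finite products.
\item For a finite complex $Y$, additive functors $\cX(S)\to\cX'(S\times Y)$ induce a map $K\cX\to(K\cX')^Y$, naturally in $Y$. It is obtained by pulling back along the graphs of singular simplices $\Delta^q\to Y$. If $Y$ is an interval, this map is a homotopy.
\item The construction is multiplicative \cite{GGN15}. Thus tensor products make $\Kd(\cG)$ a commutative $ku$--algebra, and functors that are linear for the tensor product induce module maps.
\end{itemize}

Restricting to the objects of $\cG$ gives a natural map of commutative $ku$--algebras
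\[
\alpha\co\Kd(\cG)\to \lim_{B\cG}\Kd(1)=ku^{B\cG}.
\]
It sends a family of representations to the associated vector bundle, and so induces $\alpha_i$ on $\pi_i$ for $i\geq0$. Let $C(\cG)$ be its cofiber. We call a $ku$--module \emph{negligible} if a single power of $\beta$ annihilates all of its homotopy groups. Negligible modules are closed under shifts, extensions and retracts. To prove Theorem \ref{thm:main} it suffices to show that $C(\Gamma)$ is negligible.

We begin with the Gysin sequence. Let $\chi\co\Gamma\to U(1)$ be a character of finite order, and put
\[
\tG=\{(g,s)\in\Gamma\times\R\ |\ \chi(g)=e^{2\pi i s}\}.
\]
The element $c=(1,1)$ is central in $\tG$, and $\tG/\langle c\rangle=\Gamma$. The characters $\lambda_t(g,s)=e^{2\pi i ts}$ of $\tG$, for $t\in[0,1]$, form a path $\lambda$ from the trivial character to the pullback of $\chi$. This path is a null-homotopy of $\chi-1$ in $\Kd(\tG)$.

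\begin{Prop}\label{prop:gysin}
The map of $\Kd(\Gamma)$--modules $\Kd(\Gamma)/(\chi-1)\to\Kd(\tG)$ determined by $\lambda$ is an equivalence.
\end{Prop}

\begin{proof}
Let $X_q(n)$ be the compact $U(n)$--space of tuples $(\rho;V_0,\dots,V_q)$, where $\rho\in\Hom(\Gamma,U(n))$ and $\C^n=V_0\oplus\dots\oplus V_q$ is an orthogonal decomposition into $\rho$--invariant subspaces, some of which may be zero. These form a simplicial space. For $j<q$ the face $d_j$ replaces $V_j,V_{j+1}$ by their sum. The last face tensors the action on $V_q$ with $\chi$ and then adds $V_q$ to $V_0$. The degeneracies insert a zero subspace. Writing $\Delta^q=\{0=t_0\leq t_1\leq\dots\leq t_q\leq1\}$, the formula
\begin{equation}\label{eq:config}
\big((\rho;V_0,\dots,V_q),(t_0,\dots,t_q)\big)\longmapsto\bigoplus_{j=0}^q\lambda_{t_j}\otimes\rho|_{V_j}
\end{equation}
defines a continuous equivariant map $\varphi\co|X_\bullet(n)|\to\Hom(\tG,U(n))$.

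Every point of the source has a unique representative with $V_1,\dots,V_q$ non-zero and $0<t_1<\dots<t_q<1$. On the other hand, let $\sigma$ be a representation of $\tG$. Let $e^{2\pi it_1},\dots,e^{2\pi it_q}$, with $0<t_1<\dots<t_q<1$, be the eigenvalues of $\sigma(c)$ other than $1$. Let $V_1,\dots,V_q$ be their eigenspaces and let $V_0$ be the fixed space of $\sigma(c)$. These subspaces are invariant because $c$ is central, and $\lambda_{t_j}^{-1}\otimes\sigma|_{V_j}$ factors through $\Gamma$. This construction is inverse to $\varphi$. The source of $\varphi$ is compact, since non-degenerate simplices have $q\leq n$. So $\varphi$ is a homeomorphism.

The degeneracies are inclusions of open and closed subspaces, so $|X_\bullet(n)|$ is a homotopy colimit. Also, $X_q(n)$ is the disjoint union, over $n_0+\dots+n_q=n$, of the $U(n)$--spaces induced from $\prod_j\Hom(\Gamma,U(n_j))$. Taking homotopy orbits and the union over $n$, we obtain an equivalence
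\[
\big|\,[q]\mapsto|\Rep_\Gamma|^{q+1}\,\big|\xrightarrow{\ \simeq\ }|\Rep_{\tG}| .
\]
It is induced by the functors $\Rep_\Gamma(S)^{q+1}\to\Rep_{\tG}(S\times\Delta^q)$ given by \eqref{eq:config}, which are additive and linear over $\Rep_\Gamma$. Realizations of $E_\infty$--spaces are computed on underlying spaces, and group completion preserves colimits. Hence $\Kd(\tG)$ is the realization of the simplicial module $[q]\mapsto\Kd(\Gamma)^{q+1}$. This simplicial object is degenerate above degree one. Its normalization consists of one copy of $\Kd(\Gamma)$ in each of the degrees $0$ and $1$, with differential $\chi-1$ up to sign.
\end{proof}

\begin{Lemma}\label{lem:gysin}
If $C(\tG)$ is negligible and $\chi-1$ is nilpotent in $\pi_0\Kd(\Gamma)$, then $C(\Gamma)$ is negligible.
\end{Lemma}

\begin{proof}
By Proposition \ref{prop:gysin}, the Atiyah--Segal map of $\tG$ factors as
\[
\Kd(\Gamma)/(\chi-1)\longrightarrow ku^{B\Gamma}/(\chi-1)\xrightarrow{\ f\ }ku^{B\tG}.
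\]
The cofiber of the first map is $C(\Gamma)/(\chi-1)$. We show that the fiber of $f$ is negligible.

The map $B\tG\to B\Gamma$ is the circle bundle of a complex line bundle, so there is a Thom class $\tau\in ku^2(B\Gamma,B\tG)$. The path $\lambda$ lifts $\chi-1$ to a class $u\in ku^0(B\Gamma,B\tG)$, and the fiber of $f$ is the cofiber of multiplication by $u$. Since $ku^{-2}(B\Gamma)=\beta\cdot ku^0(B\Gamma)$, we can write $u=\beta e\tau$ with $e\in ku^0(B\Gamma)$. Over a point of $B\Gamma$, the path $\lambda$ is the loop of flat line bundles on the circle with holonomy $e^{2\pi it}$. This is a line bundle of degree $\pm1$ on the torus. So $e$ has rank $\pm1$ and is a unit. The fiber of $f$ is therefore a shift of $(ku/\beta)^{B\Gamma}=H\Z^{B\Gamma}$, which is negligible.

It follows that $C(\Gamma)/(\chi-1)$ is negligible, and hence so is $C(\Gamma)/(\chi-1)^m$ for every $m$. For large $m$ the latter module contains $C(\Gamma)$ as a retract.
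\end{proof}

Now we turn to the Mayer--Vietoris theorem. A functor $\cH\to\cG$ is called \emph{extendable} if there are additive functors $\Phi\co\Rep_\cH(S)\to\Rep_\cG(S)$ and additive isometric embeddings $\iota\co V\to\Phi(V)|_\cH$, natural in $V$ and $S$. The inclusion of a virtual retract $H\leq\Gamma$ is extendable. Indeed, if $r\co\Gamma'\to H$ is a retraction from a finite index subgroup, we take
\[
\Phi(V)=\Ind_{\Gamma'}^\Gamma r^*V
\]
and let $\iota$ be the inclusion of the summand of the trivial coset. By forming direct sums, a functor $\cH\to\Gamma$ is extendable whenever its restriction to each component of $\cH$ is.

Let $\cE^q(S)$ be the groupoid of tuples $(E;V_1,\dots,V_q)$, where $E\in\Rep_\cG(S)$ and the $V_j$ are pairwise orthogonal invariant subbundles of $E|_\cH$. The next lemma says that, stably, it does not matter how the labels $V_j$ sit inside $E$. Its proof is a rotation argument of the kind used by Cuntz \cite{Cun82} for free products.

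\begin{Lemma}\label{lem:add}
If $\cH\to\cG$ is extendable, then forgetting the embeddings of the $V_j$ induces an equivalence $f\co K\cE^q\to\Kd(\cG)\times\Kd(\cH)^q$.
\end{Lemma}

\begin{proof}
Write $V=V_1\oplus\dots\oplus V_q$. We define a map $g$ in the other direction by
\[
g(E,V_1,\dots,V_q)=(E\oplus\Phi V;\ \iota V_1,\dots,\iota V_q).
\]
The composite $fg$ is given by a triangular matrix with identities on the diagonal, so it is an equivalence.

For $(E;V_1,\dots,V_q)\in\cE^q(S)$ and $\theta\in[0,\pi/2]$, consider the subbundles
\[
\{(\cos\theta\cdot\xi,\ \sin\theta\cdot\iota\xi)\ |\ \xi\in V_j\}\subset (E\oplus\Phi V)|_\cH .
\]
They are invariant and pairwise orthogonal, and they depend additively on the given object. So they define a homotopy from $\id+\nu$ to $gf$, where $\nu(E;V_1,\dots,V_q)=(\Phi V;0,\dots,0)$. Since $\nu^2=0$, the composite $gf$ is an equivalence too.
\end{proof}

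We index squares by the poset with elements $0,1,2,3$, in which $0$ is minimal, $3$ is maximal, and $1,2$ are incomparable. We write $x\wedge y$ for the meet. Consider a square of groupoids exhibiting $\cG_3$ as the homotopy pushout of $\cG_1\leftarrow\cG_0\to\cG_2$. A representation of $\cG_3$ then amounts to representations of $\cG_1$ and $\cG_2$ together with an isomorphism of their restrictions to $\cG_0$. Composing this isomorphism with an automorphism is the classical operation of bending \cite{JM87}. The following is a finite dimensional counterpart of Pimsner's exact sequence \cite{Pim86}.

\begin{Prop}\label{prop:mv}
Suppose that $\cG_x\to\cG_3$ is extendable for $x=0,1,2$. Then $\beta$ annihilates the homotopy groups of the total fiber of the square $L_x=\Kd(\cG_x)$.
\end{Prop}

\begin{proof}
Let $\cE_x(S)$ be the groupoid of pairs $(E,V)$, where $E\in\Rep_{\cG_3}(S)$ and $V$ is an invariant subbundle of $E|_{\cG_x}$. Restricting $V$ makes these into a square. By Lemma \ref{lem:add}, the square $K\cE_\bullet$ is the product of $L_\bullet$ with a constant square. So the map $v\co K\cE_\bullet\to L_\bullet$ which remembers $V$ is an equivalence on total fibers. It is therefore enough to factor $\beta v\co K\cE_\bullet\to\Omega^2L_\bullet$ through a cartesian square.

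Let $D_1,D_2$ be the two closed hemispheres of $S^2$. For $i=1,2$, put $Y_i^x=S^2$ if $x\geq i$ in the poset, and $Y_i^x=D_i$ otherwise. Let $Y^x=Y_1^x\cap Y_2^x$. Thus $Y^3=S^2$, $Y^1=D_2$, $Y^2=D_1$, and $Y^0$ is the equator. Define squares
\begin{align*}
P_x&=\lim\Big(L_1^{Y_1^x}\to L_1^{Y^x}\leftarrow L_3^{Y^x}\to L_2^{Y^x}\leftarrow L_2^{Y_2^x}\Big),\\
P'_x&=\lim\Big(L_{1\wedge x}^{Y_1^x}\to L_{1\wedge x}^{Y^x}\leftarrow L_x^{Y^x}\to L_{2\wedge x}^{Y^x}\leftarrow L_{2\wedge x}^{Y_2^x}\Big).
\end{align*}
The three squares of spaces $Y_1^\bullet$, $Y_2^\bullet$ and $Y^\bullet$ are homotopy pushouts. Hence $P_\bullet$ is a limit of cartesian squares, and is itself cartesian. Restriction gives maps of squares
\[
P_\bullet\longrightarrow P'_\bullet\longleftarrow L_\bullet^{S^2}.
\]
The second one is an equivalence. For $x\neq0$ this is seen by canceling identity maps in the limit, and for $x=0$ it is the decomposition $S^2=D_1\cup D_2$.

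Let $\ell$ be the Hopf line bundle on $S^2$, so that $[\ell]=1+\beta$, and fix unitary trivializations $h_i$ of $\ell$ over $D_i$. To $(E,V)\in\cE_x(S)$ we assign the family
\[
F=(V\otimes\ell)\oplus V^\perp\ \in\ \Rep_{\cG_x}(S\times S^2).
\]
For $i=1,2$ we define $F_i\in\Rep_{\cG_i}(S\times Y_i^x)$ as follows. If $x\geq i$, then $F_i=F|_{\cG_i}$. Otherwise $F_i$ is the family $E|_{\cG_i}$, constant along $D_i$. In the second case $h_i$ identifies $F_i|_{\cG_0}$ with $F|_{\cG_0}$ over $S\times D_i$. So over $S\times Y^x$ the families $F_1$ and $F_2$ have identified restrictions to $\cG_0$, and they glue to a family $F_3\in\Rep_{\cG_3}(S\times Y^x)$. For $x=0$, this is $E$ bent along $V$ by the clutching function of $\ell$.

The triple $(F_1,F_3,F_2)$ is additive in $(E,V)$ and defines a map $K\cE_x\to P_x$. It is also natural in $x$. Along an edge of the square, either $F_i$ keeps its definition, or it passes from the first case to the second, and then $h_i$ provides the comparison isomorphism. Along each of the two paths from $x=3$ to $x=0$, the comparison isomorphism is the one given by $h_i$ on $F_i$, and the identity on $F|_{\cG_0}$. So the two composites agree, and we have a map of squares $K\cE_\bullet\to P_\bullet$.

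By construction, its composite with $P_\bullet\to P'_\bullet\simeq L_\bullet^{S^2}$ is induced by $(E,V)\mapsto F$. Now project to the second factor of $L_\bullet^{S^2}\simeq L_\bullet\times\Omega^2L_\bullet$. The summand $V^\perp$ is constant along $S^2$ and contributes zero, while $V\otimes\ell$ contributes $\beta v$.
\end{proof}

\begin{Cor}\label{cor:graph}
Let $\Gamma$ be the fundamental group of a finite graph of finitely generated groups. Suppose that every vertex and edge group $H$ is a virtual retract of $\Gamma$, and that $C(H)$ is negligible. Then $C(\Gamma)$ is negligible.
\end{Cor}

\begin{proof}
Let $\cG_1$ be the disjoint union of the vertex groups, $\cG_2$ that of the edge groups, and $\cG_0=\cG_2\sqcup\cG_2$. The homotopy pushout of the classifying spaces is $B\Gamma$, so the square $ku^{B\cG_\bullet}$ is cartesian. By Proposition \ref{prop:mv}, the square $C(\cG_\bullet)$ has negligible total fiber. Three of its corners are negligible, and hence so is the fourth.
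\end{proof}

We apply this to right-angled Artin groups. Let $v$ be a vertex of $X$, with link $\mathrm{lk}(v)$. Then $A_X$ is the HNN extension of $A_{X-v}$ in which the stable letter centralizes $A_{\mathrm{lk}(v)}$. Both subgroups are retracts of $A_X$, by killing the other generators. Let $T$ be the Bass--Serre tree of this splitting.

\begin{Cor}\label{cor:special}
If $\Gamma$ is a virtual retract of $A_X$, then $C(\Gamma)$ is negligible.
\end{Cor}

\begin{proof}
Since $C$ is a functor, we may assume that $\Gamma$ has finite index in $A_X$. We use induction on the number of vertices, starting from $C(1)=0$. The group $\Gamma$ acts on $T$ with finite quotient. Its vertex and edge stabilizers have the form $\Gamma\cap H$, where $H$ is a conjugate of $A_{X-v}$ or $A_{\mathrm{lk}(v)}$. So the inductive hypothesis applies to them. If $r\co A_X\to H$ is a retraction, then $\Gamma\cap H$ is a retract of $\Gamma\cap r^{-1}(\Gamma\cap H)$, which has finite index in $\Gamma$. Now apply Corollary \ref{cor:graph}.
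\end{proof}

It remains to pass to finite extensions. As in the descent theorems of \cite{CMNN20}, this rests on a nilpotence statement, and it is here that we need $\Gamma$ to be torsion-free. We write $\widehat\Gamma$ for the profinite completion. A homomorphism $\phi\co N\to\Z$ extends to a continuous homomorphism $\widehat N\to\widehat\Z$, which we also denote by $\phi$.

\begin{Lemma}\label{lem:profinite}
Let $\Gamma\in\cA$ be torsion-free, and let $1\neq g\in\widehat\Gamma$. There are a finite index subgroup $N\leq\Gamma$, a homomorphism $\phi\co N\to\Z$ and an integer $m\geq1$ such that $g^m\in\widehat N$ and $\phi(g^m)\neq0$.
\end{Lemma}

\begin{proof}
Since $\widehat\Z$ is torsion-free, we may always shrink $N$ and replace $m$ by a multiple.

First let $\Gamma=A_X$. We use induction on the number of vertices. The element $g$ has a non-trivial $p$--part $g^e$, for some prime $p$ and some idempotent $e\in\widehat\Z$. As $\phi(g^{em})=e\phi(g^m)$, we may assume that $g$ generates a pro--$p$ group. Let $r\co A_X\to H=A_{X-v}$ be the retraction. If $r(g)\neq1$, we apply the inductive hypothesis to $r(g)$ and pull back along $r$.

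If $r(g)=1$, then $g$ is not conjugate into the closure of $H$. By compactness there is a finite quotient of $A_X$ in which the image $\bar g$ of $g$ is not conjugate into the image of $H$. Let $N$ be the preimage of the non-trivial cyclic $p$--group $\langle\bar g\rangle$, and let $\psi\co N\to\langle\bar g\rangle\to\Z/p$ be a surjection. Every vertex stabilizer for the action of $N$ on $T$ maps to a proper subgroup of $\langle\bar g\rangle$, so $\psi$ kills it. Hence $\psi$ factors through the free group $\pi_1(N\backslash T)$, and it lifts to $\phi\co N\to\Z$. Then $\phi(g)$ is non-zero modulo $p$.

In general, let $\Gamma'\leq\Gamma$ be a finite index subgroup which is a virtual retract of $A_X$. Groups in $\cA$ are good in the sense of Serre, which means that $\Gamma$ and $\widehat\Gamma$ have the same cohomology with finite coefficients. Indeed, right-angled Artin groups are good, and goodness passes to retracts and to commensurable groups; see \cite{MZ16}. Being torsion-free and virtually of finite cohomological dimension, $\Gamma$ has finite cohomological dimension, by a theorem of Serre. So the same holds for $\widehat\Gamma$, which is therefore torsion-free. Thus some positive power of $g$ is a non-trivial element of $\widehat{\Gamma'}$. The map $\widehat{\Gamma'}\to\widehat{A_X}$ is injective because $\Gamma'$ is a virtual retract. The claim follows from the first case by restricting $\phi$.
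\end{proof}

\begin{Prop}\label{prop:nil}
Let $\Gamma\in\cA$ be torsion-free, and let $W$ be a representation of $\Gamma$ with finite image. Then $[W]-\dim W$ is nilpotent in $\pi_0\Kd(\Gamma)$.
\end{Prop}

\begin{proof}
We show that this element lies in every prime ideal $\mathfrak p$ of $\pi_0\Kd(\Gamma)$. Let $p\geq0$ be the residue characteristic of $\mathfrak p$. Fix a prime $\mathfrak q$ of $\Z[\text{roots of unity}]$ with the same residue characteristic. For a finite group $G$, every prime of the representation ring $R(G)$ of residue characteristic $p$ has the form $\{y\ |\ y(\bar g)\in\mathfrak q\}$, for some $\bar g\in G$ of order prime to $p$. For $p=0$ there is no condition on the order. This is the description of the spectrum in \cite[\S11.4]{Ser77}; the prime $\mathfrak q$ can be prescribed because Galois conjugation replaces $\bar g$ by a power.

Apply this to the preimages of $\mathfrak p$ in $R(G)$, for all finite quotients $G$ of $\Gamma$. An inverse limit of non-empty finite sets is non-empty. So there is an element $g\in\widehat\Gamma$, of order prime to $p$ in every finite quotient, such that a virtual character $y$ of a finite quotient maps into $\mathfrak p$ if and only if $y(g)\in\mathfrak q$. It suffices to prove that $g=1$.

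Suppose not, and choose $N$, $\phi$ and $m$ as in Lemma \ref{lem:profinite}, with $N$ normal. The representations $E_z=\Ind_N^\Gamma z^\phi$, for $z\in U(1)$, form a connected family. Hence $[\Lambda^jE_z]=[\Lambda^jE_1]$ in $\pi_0\Kd(\Gamma)$ for all $j$. If $z$ is a root of unity, then $E_z$ has finite image, and it follows that the characteristic polynomials of $g$ on $E_z$ and $E_1$ agree modulo $\mathfrak q$. Their roots are roots of unity of order prime to $p$, and reduction modulo $\mathfrak q$ is injective on these. So $g$ has the same eigenvalues on $E_z$ and on $E_1$. Now $g^m$ acts trivially on $E_1=\C[\Gamma/N]$, while it has the eigenvalue $z^{\phi(g^m)}$ on $E_z$. Thus $z^{\phi(g^m)}=1$ for all roots of unity $z$, contradicting $\phi(g^m)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A finite index subgroup of a virtual retract is again a virtual retract. So $\Gamma$ has a normal subgroup $\Gamma'$ of finite index which is a virtual retract of some $A_X$, and $C(\Gamma')$ is negligible by Corollary \ref{cor:special}. Every group between $\Gamma'$ and $\Gamma$ is a torsion-free group in $\cA$.

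We first treat cyclic extensions. Let $H$ be a torsion-free group in $\cA$, and let $\chi$ be a character of $H$ of finite order, with kernel $H'$. Suppose that $C(H')$ is negligible. The group $\widetilde H$ associated with $\chi$ is a semidirect product $H'\rtimes\Z$, and it contains $H'\times\langle c\rangle$ with finite index. So it is an HNN extension whose vertex and edge group $H'$ is a virtual retract. By Corollary \ref{cor:graph}, $C(\widetilde H)$ is negligible. By Lemma \ref{lem:gysin} and Proposition \ref{prop:nil}, so is $C(H)$.

For a prime $p$ dividing $[\Gamma:\Gamma']$, let $\Gamma_p\leq\Gamma$ be the preimage of a Sylow $p$--subgroup of $\Gamma/\Gamma'$. It is reached from $\Gamma'$ by successive cyclic extensions, so $C(\Gamma_p)$ is negligible. Choose $N$ such that $\beta^N$ annihilates $\pi_*C(\Gamma_p)$ for all these $p$.

Induction of representations from $\Gamma_p$ to $\Gamma$ is the direct sum over the fibers of a finite covering of groupoids. It commutes with base change, in particular with restriction to objects. So it induces a map $C(\Gamma_p)\to C(\Gamma)$. The projection formula is compatible with base change too, and shows that the composite $C(\Gamma)\to C(\Gamma_p)\to C(\Gamma)$ is multiplication by $w_p=[\C[\Gamma/\Gamma_p]]$. Hence $w_p\beta^N$ annihilates $\pi_*C(\Gamma)$. By Proposition \ref{prop:nil}, $w_p$ differs from $[\Gamma:\Gamma_p]$ by a nilpotent element. If $\Gamma\neq\Gamma'$, these indices have greatest common divisor one, so the $w_p$ generate the unit ideal of $\pi_0\Kd(\Gamma)$. Thus $C(\Gamma)$ is negligible.
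\end{proof}

For the second theorem we recall two results. Let $\Irr_n(\Gamma)^+$ be the one-point compactification of the space of isomorphism classes of irreducible $n$--dimensional unitary representations. Lawson \cite{Law09} showed that $\Kd(\Gamma)/\beta$ has an exhaustive filtration with subquotients $H\Z\wedge\Irr_n(\Gamma)^+$, for $n\geq1$. Ramras \cite{Ram14} showed that if $\Gamma$ is crystallographic of dimension $k$, then each $\Irr_n(\Gamma)^+$ is a CW complex of dimension at most $k$.

\begin{proof}[Proof of Theorem \ref{thm:flat}]
By the two results just recalled, $\pi_j(\Kd(\Gamma)/\beta)=0$ for $j>k$. So $\beta\co\pi_i\Kd(\Gamma)\to\pi_{i+2}\Kd(\Gamma)$ is bijective for $i\geq k-1$ and injective for $i=k-2$. The same then holds for the map $\pi_i\Kd(\Gamma)\to\pi_i\Kd(\Gamma)[\beta^{-1}]$. By Bieberbach's theorem, $\Gamma$ is torsion-free and contains the right-angled Artin group $\Z^k$ with finite index. So Theorem \ref{thm:main} identifies the target with $KU^{-i}(M)$.
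\end{proof}

\section{Homotopy groups}\label{sec:groups}

We now make the comparison explicit for right-angled Artin groups and for flat manifolds, and we end with some groups for which it fails. We use Lawson's product formula \cite{Law06}, which states that $\Kd(\Gamma_1\times\Gamma_2)\simeq\Kd(\Gamma_1)\wedge_{ku}\Kd(\Gamma_2)$ for finitely generated groups.

\subsection{Partially commuting matrices}\label{sec:raag}
A representation of $A_X$ is a tuple of unitary matrices in which prescribed pairs commute. When $X$ is a complete graph, the following result is due to Lawson, and it corresponds to the unitary case of the main theorem of \cite{GH19}. A \emph{clique} is a possibly empty set of pairwise adjacent vertices.

\begin{Prop}
There is an equivalence of $ku$--modules
\[
\Kd(A_X)\simeq\bigvee_{\sigma\text{ a clique of }X}\Sigma^{|\sigma|}ku .
\]
The map $\alpha_i$ is injective for all $i\geq0$. It is bijective for $i\geq d-1$, where $d$ is the largest size of a clique.
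\end{Prop}

\begin{proof}
Fix a vertex $v$. Let $X_q(n)$ be the space of representations of $A_{X-v}$ on $\C^n$ together with an orthogonal decomposition $V_0\oplus\dots\oplus V_q$ which is invariant under $A_{\mathrm{lk}(v)}$. These form a simplicial space by adding cyclically adjacent summands. Let $v$ act on $V_j$ by $e^{2\pi it_j}$. As in the proof of Proposition \ref{prop:gysin}, the spectral theorem shows that this defines a homeomorphism $|X_\bullet(n)|\cong\Hom(A_X,U(n))$.

Hence $\Kd(A_X)$ is the realization of $[q]\mapsto K\cE^q$, formed for the inclusion $A_{\mathrm{lk}(v)}\to A_{X-v}$. By Lemma \ref{lem:add}, this simplicial spectrum is the product of the constant one $\Kd(A_{X-v})$ with the bar construction on $\Kd(A_{\mathrm{lk}(v)})$. Therefore
\[
\Kd(A_X)\simeq\Kd(A_{X-v})\vee\Sigma\Kd(A_{\mathrm{lk}(v)}),
\]
and the splitting follows by induction. So $\pi_*\Kd(A_X)$ is a free $\Z[\beta]$--module on generators of degree at most $d$, and the remaining claims follow from Theorem \ref{thm:main}.
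\end{proof}

\subsection{Flat manifolds}\label{sec:flat}
Let $M$ be a closed connected flat manifold of dimension $k$, with fundamental group $\Gamma$, translation lattice $A$ and holonomy group $G=\Gamma/A$.

\subsubsection{Rational homotopy groups}
Rationally, the groups below the range of Theorem \ref{thm:flat} can be determined as well.

\begin{Prop}\label{prop:rational}
For all $i\geq 0$ there is an isomorphism
\[
\pi_i\Kd(\Gamma)\otimes\Q\cong\bigoplus_{j\leq i,\ j\equiv i\ (2)}H^j(M;\Q).
\]
\end{Prop}

\begin{proof}
Restriction to $A$ followed by induction is multiplication by $[\C[G]]$, which is rationally a unit by Proposition \ref{prop:nil}. Induction followed by restriction is the sum over the action of $G$. So restriction identifies $\pi_*\Kd(\Gamma)\otimes\Q$ with the $G$--invariants of $\pi_*\Kd(A)\otimes\Q$.

Let $A^\vee=\Hom(A,U(1))$. The tautological family of characters defines a map $ku\wedge A^\vee_+\to\Kd(A)$ which is natural in $A$. It is an equivalence for $A=\Z$ by Proposition \ref{prop:gysin}, applied to the trivial group, and hence in general by the product formula. Finally, $H_j(A^\vee;\Q)\cong\Lambda^j\Hom(A,\Q)\cong H^j(A;\Q)$ as $G$--modules, and the invariants are $H^j(M;\Q)$.
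\end{proof}

If $M$ is orientable and $k\geq2$, comparing ranks shows that $\alpha_{k-2}$ is not surjective. So the range in Theorem \ref{thm:flat} cannot be improved for such $M$.

\begin{Example}
The Hantzsche--Wendt manifold is an orientable flat $3$--manifold with first homology $(\Z/4)^2$. Its K-groups are $KU^0\cong\Z\oplus(\Z/4)^2$ and $KU^1\cong\Z$. Thus
\[
\pi_{2i}\Kd(\Gamma)\cong\Z\oplus(\Z/4)^2,\qquad\pi_{2i+1}\Kd(\Gamma)\cong\Z\qquad\text{for } i\geq1 .
\]
The group $\pi_1\Kd(\Gamma)$ embeds in $\Z$ and has rank zero, so it vanishes.
\end{Example}

\subsubsection{Torsion above the rational dimension}
Let $d$ be the largest degree in which $H^d(M;\Q)\neq0$. Proposition \ref{prop:rational} and the case of surfaces suggest that $\alpha_i$ might be bijective for all $i\geq d-1$. This is false, even for products of the groups $\Z^n\rtimes\Z$ considered in \cite{Ram14}.

\begin{Prop}
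Let $\Pi=\Z^3\rtimes\Z$, where the generator acts by $-1$, and let $\Gamma=\Pi^r$ with $r\geq1$, so that $k=4r$ and $d=3r$. Then $\alpha_{4r-3}$ is not surjective or $\alpha_{4r-4}$ is not injective.
\end{Prop}

\begin{proof}
The group $\Pi$ has the abelian subgroup $\Z^3\times2\Z$ of index two, so its irreducible representations have dimension one or two. Let $T^3$ be the dual torus of $\Z^3$, let $Y=T^3/\pm1$, and let $Y_0\subset Y$ consist of the eight fixed points. The characters of $\Pi$ form eight circles, and $\Irr_2(\Pi)^+\cong(Y/Y_0)\wedge S^1_+$. Lawson's filtration therefore gives
\[
\pi_3(\Kd(\Pi)/\beta)\cong H_3(Y)\oplus H_2(Y).
\]
After one suspension, the top cell of $T^3$ splits off equivariantly. Its quotient by $\pm1$ is $\Sigma\R P^2$, so $H_2(Y)$ has a summand $\Z/2$. Consequently $\Sigma^3H\Z/2$ is a retract of the $H\Z$--module $\Kd(\Pi)/\beta$.

By the product formula, $\Kd(\Gamma)/\beta$ is the $r$--th smash power of this module over $H\Z$. The K\"unneth theorem then gives $\pi_{4r-1}(\Kd(\Gamma)/\beta)\neq0$. So $\beta$ is not surjective on $\pi_{4r-3}\Kd(\Gamma)\to\pi_{4r-1}\Kd(\Gamma)$, or it is not injective on $\pi_{4r-4}\Kd(\Gamma)$. Since $\alpha$ commutes with $\beta$ and $\alpha_{4r-1}$ is bijective, the claim follows.
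\end{proof}

\subsection{Groups for which the comparison fails}\label{sec:fail}
The Heisenberg group is an instance of a general obstruction, coming from eigenvalues which cannot move.

\begin{Prop}\label{prop:fail}
Let $B\Gamma$ be finitely dominated. Suppose that some $g\in\Gamma$ has finite order in every finite dimensional unitary representation, and is non-trivial in some finite quotient $G$. Then $\pi_0\Kd(\Gamma)[\beta^{-1}]\to KU^0(B\Gamma)$ is not injective.
\end{Prop}

\begin{proof}
The characteristic polynomial of $\rho(g)$ takes only countably many values on $\Hom(\Gamma,U(n))$. This space is a real algebraic set, hence locally connected, so the polynomial is locally constant. Thus the fixed space of $g$ is a vector bundle in every family, and it defines a $ku$--linear map $\Kd(\Gamma)\to ku$.

This map sends $y=[\C[G]]-|G|$ to a non-zero integer. So $y$ has infinite order even after inverting $\beta$. But $\alpha_0(y)$ is a torsion class, since a bundle with finite holonomy has trivial rational Chern classes.
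\end{proof}

\begin{Cor}\label{cor:poly}
A torsion-free virtually polycyclic group satisfies the conclusion of Theorem \ref{thm:main} if and only if it is virtually abelian.
\end{Cor}

\begin{proof}
Such a group $\Gamma$ is residually finite, and $B\Gamma$ is finitely dominated. If it is virtually abelian, it lies in $\cA$. Suppose that it is not. The first Betti numbers of its finite index subgroups are bounded by the Hirsch length, so we can choose such a subgroup $N$ whose first Betti number is maximal. Since $N$ is not abelian, there is an element $g\neq1$ in the kernel of $N\to H_1(N;\Q)$.

Let $\rho$ be a finite dimensional unitary representation of $\Gamma$. The closure of its image is a virtually solvable compact Lie group, whose identity component is a torus. So $\rho(N')$ is abelian for some $N'\leq N$ of finite index. The surjection $H_1(N';\Q)\to H_1(N;\Q)$ is an isomorphism by maximality. Hence some positive power of $g$ lies in $[N',N']$, and $\rho(g)$ has finite order. Now apply Proposition \ref{prop:fail}.
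\end{proof}

\begin{Cor}
Let $M$ be a closed aspherical $3$--manifold carrying one of Thurston's geometries. Then $\pi_1(M)$ satisfies the conclusion of Theorem \ref{thm:main} if and only if the geometry is $\mathbb E^3$, $\mathbb H^2\times\R$ or $\mathbb H^3$.
\end{Cor}

\begin{proof}
In these three cases $\pi_1(M)$ lies in $\cA$. The geometries $\mathrm{Nil}$ and $\mathrm{Sol}$ are excluded by Corollary \ref{cor:poly}. For the remaining geometry $\widetilde{SL_2}(\R)$, a finite cover of $M$ is a principal circle bundle over a closed oriented surface, with non-zero Euler number. The class $g$ of the fiber is central in the fundamental group $N$ of this cover, and is torsion in $H_1(N;\Z)$. In a unitary representation, each eigenspace of $g$ is $N$--invariant, and the determinant of $g$ on it is a root of unity. So $g$ acts with finite order. Since $\pi_1(M)$ is residually finite, Proposition \ref{prop:fail} applies.
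\end{proof}

\end{document}
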